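# Stable rationality of projective linear quotients with a free action

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected reductive group which acts freely on the semistable set of a representation, with projective quotient, is special. The quotient is therefore stably rational. It is rational if the representation has enough irreducible summands.

## §0. Introduction.

Let $V$ be a complex representation of a reductive group $G$. The rationality problem asks whether $V/G$ is rational, or at least stably rational. For finite groups the answer can be negative [Sa]. For connected groups it is, to our knowledge, unknown even stably; $PGL_n$ and $Spin_n$ are the classical difficult cases (see [CT-S]).

We consider the quotients which are projective manifolds for the natural reason: the group acts freely on the semistable points. Two cases are known.

- Schofield [Sc] proved that moduli spaces of quiver representations with indivisible dimension vector are rational.
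- Popov [P] proved that if the quotient is a point, then $G$ is special, that is, every $G$-torsor over a field containing $\mathbb C$ is trivial. Burde, Globke and Minchenko [B-G-M] showed that every $Sp_{2m}$ occurs as a factor in this situation. So the class goes beyond products of general linear groups.

We extend Popov's theorem to quotients of any dimension. More precisely, every torsion prime of $G$ divides the order of the stabiliser of some semistable point (Theorem 2.1). It follows that every projective quotient with a free action is stably rational (Theorem 3.1). Passing to a fixed point of the torus which rescales the summands of $V$, we get rationality whenever the number of summands is at least the dimension of a Borel subgroup (Theorem 4.1).

This falls short of proving that all these quotients are rational: for representations with few summands we obtain only stable rationality. We also do not settle the rationality problem for any non-special group.

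Detecting a non-toral abelian subgroup by specialising to a fixed point is an idea of Reichstein and Youssin and of Kollár and Szabó [R-Y]. The passage from special groups to stable rationality in §3 and the vector bundle argument in §4 (the no-name lemma, see [CT-S]) are classical. What is added here is that completeness of the quotient supplies the hypotheses of these arguments.

## §1. The quotient and its points over a valuation ring.

**The quotient.** Let $G$ be a connected reductive group over $\mathbb C$ with Borel subgroup $B$, and put $N=\dim G/B$. Fix a finite-dimensional representation $V$ and a character $\theta$ of $G$. Let $U\subset V$ be the set of points at which some semi-invariant polynomial of weight $m\theta$, $m>0$, does not vanish. Throughout we assume
$$
U\neq\emptyset,\qquad \mathbb C[V]^G=\mathbb C,\qquad \text{every point of } U \text{ has finite stabiliser.} \tag{1.1}
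$$

All orbits in $U$ then have the same dimension, so they are closed in $U$. By [M-F-K, Theorem 1.10 and Corollary 2.5] and [K], there is a geometric quotient
$$
X=U/G,
$$
the variety $X$ is projective, and the action of $G$ on $U$ is proper. If the action is free, then $U\to X$ is a $G$-torsor and $X$ is smooth.

**Puiseux series.** Fix $r\ge1$ and put
$$
K=\mathbb C((t_1))\cdots((t_r)),\qquad
\Omega=\bigcup_{m\geq1}\mathbb C((t_1^{1/m}))\cdots((t_r^{1/m})). \tag{1.2}
$$
The field $\Omega$ is an algebraic closure of $K$. The Galois group $\Gamma=\varprojlim\mu_m^r$ is abelian and multiplies the $t_i^{1/m}$ by roots of unity.

Let $O\subset\Omega$ be the ring of the standard valuation of rank $r$. Its residue field is $\mathbb C$, and we denote reduction by a bar. The group $\Gamma$ preserves $O$ and acts trivially on the residue field. The ring $O$ is henselian, and so is $O^{\Gamma'}$ for every open subgroup $\Gamma'\subset\Gamma$.

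**Lemma 1.1.**

1. *Every $u\in U(\Omega)$ has the form $gu_0$ with $g\in G(\Omega)$ and $u_0\in U(O)$.*
2. *If $h\in G(\Omega)$ and both $u_0$ and $hu_0$ lie in $U(O)$, then $h\in G(O)$.*

*Proof.* Statement 2 is the valuative criterion for the proper map $G\times U\to U\times U$.

For statement 1, the image of $u$ in $X(\Omega)$ extends to a point $x\in X(O)$, since $X$ is projective. By Luna's slice theorem [Lu], there are a locally closed subvariety $Z\subset U$ and a finite group $H$ acting on it such that $Z/H\to X$ is an étale neighbourhood of $\bar x$.

Since $O$ is henselian, $x$ lifts to $(Z/H)(O)$. The map $Z\to Z/H$ is finite and surjective, and $\Omega$ is algebraically closed. So this point lifts to $Z(\Omega)$, and the lift lies in $Z(O)$ by finiteness. We get $u_0\in U(O)$ with the same image in $X(\Omega)$ as $u$. The geometric fibres of $U\to X$ are orbits, so $u=gu_0$. ∎

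**Cocycles which reduce to the identity.**

**Lemma 1.2.** *Let $\Gamma'\subset\Gamma$ be an open subgroup. Let $\gamma\mapsto h_\gamma\in G(O)$ be a function on $\Gamma'$ which factors through a finite quotient and satisfies*
$$
h_{\gamma\delta}=\gamma(h_\delta)\,h_\gamma,\qquad \bar h_\gamma=1. \tag{1.3}
$$
*Then $h_\gamma=\gamma(b)^{-1}b$ for some $b\in G(O)$.*

*Proof.* Embed $G$ in $GL_d$, and let $c$ be the average of the matrices $h_\delta$ over the finite quotient. Since $\bar c=1$, we have $c\in GL_d(O)$. Averaging (1.3) over $\delta$ gives
$$
\gamma(c)\,h_\gamma=c. \tag{1.4}
$$
Hence the coset $cG$ is a $\Gamma'$-invariant $O$-point of the affine variety $GL_d/G$. It is therefore an $O^{\Gamma'}$-point.

The map $GL_d\to GL_d/G$ is smooth and surjective, and $O^{\Gamma'}$ is henselian with residue field $\mathbb C$. So this point lifts to some $c'\in GL_d(O^{\Gamma'})$. Then $b=c'^{-1}c$ lies in $G(O)$, and (1.4) gives
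$$
\gamma(b)^{-1}b=\gamma(c)^{-1}c=h_\gamma. \qquad ∎
$$

## §2. Stabilisers and torsion primes.

Recall that the torsion primes of $G$ are the prime divisors of the order of $\pi_1([G,G])$, together with the following primes, according to the types of the simple factors:

- $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\geq 4)$ and $G_2$;
- $2,3$ for $F_4$, $E_6$ and $E_7$;
- $2,3,5$ for $E_8$.

We use two published facts.

**(T1)** A prime $\ell$ is not a torsion prime of $G$ if and only if every subgroup $(\mathbb Z/\ell)^r\subset G$ is contained in a torus ([B2], [St, Theorem 2.28]).

**(T2)** If $G$ has no torsion primes, then $[G,G]$ is a product of groups $SL_n$ and $Sp_{2m}$, and $G$ is special [G].

**Proposition 2.1.** *Assume (1.1), and let $\ell$ be a prime which divides the order of no stabiliser of a point of $U$. Then every subgroup $A\cong(\mathbb Z/\ell)^r$ of $G$ has a fixed point on $G/B$.*

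*Proof.* We may assume $r\geq 1$. Identify $A$ with $\mu_\ell^r$. The action of $\Gamma$ on the elements $t_i^{1/\ell}$ gives a surjection $\chi:\Gamma\to A$.

*Step 1: a twisted point of $U$.* Choose a basis $e_j$ of $V$ such that $a\in A$ multiplies $e_j$ by $a^{m_j}$, where $m_j\in\{0,\dots,\ell-1\}^r$. Choose a point $\sum c_je_j$ of $U$ and put
$$
u=\sum_j c_j\,t^{m_j/\ell}\,e_j .
$$
Let $f$ be a semi-invariant of weight $m\theta$, $m>0$, which does not vanish at $\sum c_je_j$. Then $f(u)$ is a polynomial in the $t_i^{1/\ell}$, and it is nonzero when all these variables are set equal to $1$. Thus $u\in U(\Omega)$. By construction,
$$
\gamma(u)=\chi(\gamma)\,u\qquad(\gamma\in\Gamma). \tag{2.1}
$$

*Step 2: a homomorphism to a stabiliser.* Write $u=gu_0$ as in Lemma 1.1 and put
$$
h_\gamma=\gamma(g)^{-1}\chi(\gamma)\,g. \tag{2.2}
$$
This function factors through a finite quotient of $\Gamma$, because $g$ is defined over a finite extension of $K$. By (2.1) we have $\gamma(u_0)=h_\gamma u_0$. Hence $h_\gamma\in G(O)$ by Lemma 1.1.

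The group $A$ is abelian and consists of $\mathbb C$-points, so
$$
\gamma(h_\delta)\,h_\gamma=(\gamma\delta)(g)^{-1}\chi(\delta)\chi(\gamma)\,g=h_{\gamma\delta}.
$$
Now reduce these identities. The group $\Gamma$ is abelian and acts trivially on the residue field. Therefore $\gamma\mapsto\bar h_\gamma$ is a homomorphism from $\Gamma$ to the stabiliser of $\bar u_0\in U$.

Its kernel $\Gamma'$ has index prime to $\ell$. As $A$ is an $\ell$-group, it follows that
$$
\chi(\Gamma')=A. \tag{2.3}
$$

*Step 3: the fixed point.* By Lemma 1.2 there is $b\in G(O)$ with $h_\gamma=\gamma(b)^{-1}b$ for all $\gamma\in\Gamma'$. Put $g_1=gb^{-1}$. Then (2.2) becomes
$$
\gamma(g_1)=\chi(\gamma)\,g_1\qquad(\gamma\in\Gamma'). \tag{2.4}
$$
Since $G/B$ is projective, the point $g_1B\in(G/B)(\Omega)$ extends to a point $z\in(G/B)(O)$. By (2.4), $\gamma(z)=\chi(\gamma)z$. Reducing gives $\bar z=\chi(\gamma)\bar z$ for all $\gamma\in\Gamma'$. By (2.3), the point $\bar z$ is fixed by $A$. ∎

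A subgroup with a fixed point on $G/B$ lies in a Borel subgroup. A finite subgroup of a Borel subgroup lies in a maximal torus [B1, Theorem 10.6]. Combining this with (T1) and (T2), we obtain the following.

**Theorem 2.1.** *Assume (1.1). Then every torsion prime of $G$ divides the order of the stabiliser of some point of $U$. In particular, if $G$ acts freely on $U$, then $[G,G]$ is a product of groups $SL_n$ and $Sp_{2m}$, and $G$ is special.*

**Remark.** The condition on stabilisers cannot be dropped. In [B-G-M] there are representations with an open orbit and finite stabiliser for groups with a factor $SO_n$.

## §3. Stable rationality.

We use the theorem of Miyata [Mi]: if a linear algebraic group acts on a vector space by triangular matrices, then its field of rational invariants is purely transcendental.

**Lemma 3.1.** *Let $G$ be special, and let $W$ be a representation of $G$ with trivial generic stabiliser. Then $W/G\times\mathbb P^N$ is rational.*

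*Proof.* There is a dense invariant open set $W_0\subset W$ which is a $G$-torsor over a variety $Y$. Since $G$ is special, after shrinking $Y$ we have $W_0\cong G\times Y$. Hence $W/B$ is birational to $(G/B)\times Y$.

By the Lie–Kolchin theorem, $B$ acts on $W$ by triangular matrices, so $W/B$ is rational. Finally, $G/B$ is rational of dimension $N$. ∎

Together with Theorem 2.1 this gives the main result.

**Theorem 3.1.** *Assume (1.1). If $G$ acts freely on $U$, then $X\times\mathbb P^N$ is rational. The same holds if the generic stabiliser is trivial and no stabiliser of a point of $U$ has order divisible by a torsion prime of $G$.*

*Proof.* In both cases Theorem 2.1 shows that $G$ has no torsion primes. So $G$ is special by (T2), and Lemma 3.1 applies with $W=V$. ∎

## §4. Localisation at a fixed point of the scaling torus.

In this section $G$ acts freely on $U$. Choose a decomposition into irreducible representations
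$$
V=V_1\oplus\dots\oplus V_s .
$$
The torus $S=(\mathbb C^*)^s$ acts on $V$ by rescaling the summands. It commutes with $G$, so it preserves each space of semi-invariants. Hence it preserves $U$ and acts on $X$.

For $I\subset\{1,\dots,s\}$ write $V_I=\bigoplus_{i\in I}V_i$, and let $V_{I^c}$ be the sum of the remaining summands.

**Lemma 4.1.** *There is a set $I$ with $|I|\le\operatorname{rk}G$ such that $U\cap V_I\neq\emptyset$.*

*Proof.* Since $X$ is projective, $S$ has a fixed point on it [B1, Theorem 10.4]. Let $x=(x_1,\dots,x_s)\in U$ lie over this point, and put $I=\{i: x_i\neq0\}$. Then $x\in U\cap V_I$.

For each $\sigma\in S$ there is a unique $\varphi(\sigma)\in G$ with
$$
\sigma\cdot x=\varphi(\sigma)\,x. \tag{4.1}
$$
The orbit map $G\to Gx$ is an isomorphism, so $\varphi$ is a morphism. Since $S$ is abelian and commutes with $G$, the map $\varphi$ is a homomorphism.

If $\sigma\in(\mathbb C^*)^I$ and $\varphi(\sigma)=1$, then (4.1) gives $\sigma_ix_i=x_i$ for all $i\in I$, so $\sigma=1$. Thus $G$ contains a torus of dimension $|I|$. ∎

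**Proposition 4.1.** *If $U\cap V_I\ne\emptyset$ and $\dim V_{I^c}\ge N$, then $X$ is rational.*

*Proof.* Put $U_I=U\cap V_I$ and $X_I=U_I/G$. The map $U_I\to X_I$ is a $G$-torsor, so $G$ acts on $V_I$ with trivial generic stabiliser. By Theorem 2.1 and Lemma 3.1, the variety $X_I\times\mathbb P^N$ is rational.

The dense open set $U_I\times V_{I^c}\subset V$ is a $G$-equivariant vector bundle over $U_I$. It descends to a vector bundle of rank $\dim V_{I^c}$ over $X_I$, whose total space is birational to $X$. Hence $X$ is birational to $X_I\times\mathbb P^{\dim V_{I^c}}$. This is rational, because $\dim V_{I^c}\ge N$. ∎

Since $\dim B=\operatorname{rk}G+N$, Lemma 4.1 and Proposition 4.1 give the following.

**Theorem 4.1.** *Assume (1.1), and let $G$ act freely on $U$. Remove from $V$ the $\operatorname{rk}G$ irreducible summands of largest dimension. If the remaining summands have total dimension at least $\dim G/B$, then $X$ is rational. In particular, $X$ is rational whenever $V$ has at least $\dim B$ irreducible summands.*

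For a given $G$, what remains is the rationality of $X$ when $V$ has fewer than $\dim B$ summands. For quivers Schofield's theorem covers this case; for general $V$ we do not know the answer.

## References

[B1] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[B2] A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes, *Tôhoku Math. J.* 13 (1961).

[B-G-M] D. Burde, W. Globke, A. Minchenko, Étale representations for reductive algebraic groups with factors $Sp_n$ or $SO_n$, *Transform. Groups* 24 (2019).

[CT-S] J.-L. Colliot-Thélène, J.-J. Sansuc, The rationality problem for fields of invariants under linear algebraic groups, in *Algebraic groups and homogeneous spaces*, Tata Inst. Fund. Res., 2007.

[G] A. Grothendieck, Torsion homologique et sections rationnelles, *Séminaire Chevalley* (1958), exposé 5.

[K] A. King, Moduli of representations of finite-dimensional algebras, *Quart. J. Math.* 45 (1994).

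[Lu] D. Luna, Slices étales, *Mém. Soc. Math. France* 33 (1973).

[M-F-K] D. Mumford, J. Fogarty, F. Kirwan, *Geometric invariant theory*, 3rd ed., Springer, 1994.

[Mi] T. Miyata, Invariants of certain groups I, *Nagoya Math. J.* 41 (1971).

[P] V. L. Popov, Some subgroups of the Cremona groups, in *Affine algebraic geometry*, World Scientific, 2013.

[R-Y] Z. Reichstein, B. Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, with an appendix by J. Kollár and E. Szabó, *Canad. J. Math.* 52 (2000).

[Sa] D. Saltman, Noether's problem over an algebraically closed field, *Invent. Math.* 77 (1984).

[Sc] A. Schofield, Birational classification of moduli spaces of representations of quivers, *Indag. Math.* 12 (2001).

[St] R. Steinberg, Torsion in reductive groups, *Adv. Math.* 15 (1975).
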